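# A short proof of the Gabe–Ruiz absorption theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabe and Ruiz showed that, for C\*-algebras with an action of a finite space $X$, absorption of trivial weakly residually $X$-nuclear extensions is characterised by $X$-pure largeness. We give a short proof of their theorem, in both directions and in both the unital and non-unital cases. We assume no earlier absorption theorem, so the Elliott–Kucerovsky theorem is proved along the way.

## 1. Introduction

### The theorem

Ideals are closed and two-sided, and c.p. means completely positive. Limits of maps are point-norm limits unless stated otherwise.

Let $X$ be a finite topological space. An *$X$-C\*-algebra* is a C\*-algebra $A$ with an order-preserving map $U\mapsto A(U)$ from open sets to ideals. It is *lower semicontinuous* if $A(X)=A$ and $A(U\cap V)=A(U)\cap A(V)$. In that case, for each $a\in A$ there is a smallest open set $U_a$ with $a\in A(U_a)$. It is *continuous* if, in addition, $A(\emptyset)=0$ and $A(U\cup V)=A(U)+A(V)$.

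A c.p. map is *nuclear* if it is a limit of maps that factor through matrix algebras by c.p. maps. Let $A,B$ be $X$-C\*-algebras with $B$ continuous. A c.p. map $\varphi:A\to B$ is *equivariant* if $\varphi(A(U))\subseteq B(U)$ for all $U$. It is *residually nuclear* if, in addition, every induced map $A/A(U)\to B/B(U)$ is nuclear. Taking $U=\emptyset$ shows that $\varphi$ is then nuclear.

Call a \*-homomorphism $\Phi:A\to M(B)$ *admissible* if $b^*\Phi(\cdot)b$ is residually nuclear for every $b\in B$. The trivial (unital) weakly residually $X$-nuclear extensions of [GR] are exactly those whose Busby map lifts to a (unital) admissible $\Phi$.

Consider an extension
$$\mathfrak e:\qquad 0\to B\to E\xrightarrow{\,p\,}A\to0$$
with $B$ stable. Let $\sigma:E\to M(B)$ be the canonical map, and write $\equiv$ for equality modulo $B$. We say that $\mathfrak e$ *absorbs* $\Phi$ if there are isometries $r_1,r_2\in M(B)$ with $r_1r_1^*+r_2r_2^*=1$ and
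$$\sigma(x)\equiv r_1\sigma(x)r_1^*+r_2\Phi(p(x))r_2^*\qquad(x\in E).\tag{1}$$
This is the usual definition, with the multiplier unitary incorporated into the isometries defining the sum of extensions. It implies that the isometry $r=r_2$ satisfies
$$r^*\sigma(x)r\equiv\Phi(p(x))\qquad(x\in E).\tag{2}$$

Let $B_a$ be the ideal generated by the elements $\varphi(a)$, where $\varphi:A\to B$ ranges over the equivariant c.p. maps. The extension is *$X$-purely large* if, for every $x\in E$, the algebra $\overline{x^*Bx}$ contains a $\sigma$-unital stable C\*-subalgebra that generates $B_{p(x)}$ as an ideal.

**Theorem** (Gabe–Ruiz [GR, Theorem 6.11]). *Let $X$ be a finite space and $A$ a separable, lower semicontinuous $X$-C\*-algebra. Let $B$ be a stable, continuous $X$-C\*-algebra such that every $B(U)$ is $\sigma$-unital. Let $\mathfrak e$ be any extension of $A$ by $B$.*

**(a)** *$\mathfrak e$ absorbs every admissible $\Phi$ if and only if it is $X$-purely large and absorbs the zero homomorphism.*

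**(b)** *Suppose $E$ is unital and $B(U_{1_A})=B$. Then $\mathfrak e$ absorbs every unital admissible $\Phi$ if and only if it is $X$-purely large.*

### Previous work

When $X$ is a point, this is the theorem of Elliott and Kucerovsky [EK], with Gabe's correction in the non-unital case [G1]. That theorem extends results of Voiculescu [V], Kasparov [K], Kirchberg and Lin.

For general finite $X$, the only proof I know is the one in [GR]. There are later related results: Gabe's separation theorem for cones of nuclear maps [G2, Section 2], and the Voiculescu-type theorem of Ng and Wang [NW, Section 2]. These assume that $A$ is exact and nuclear, respectively. The theorem above makes neither assumption.

### What is new

The contribution is the proof. It replaces three parts of [GR] by short direct arguments.

1. **Approximation.** Gabe and Ruiz approximate residually nuclear maps by induction on the number of open sets, using an equivariant lifting lemma and quasicentral patching at each step [GR, 5.27–5.30]. Here we split the map into a finite sum using central projections of $B^{**}$ (Lemma 1). No induction, lifting or estimates are needed.

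2. **Necessity of pure largeness.** Their argument [GR, 4.10] uses the Hjelmborg–Rørdam stability criterion and an existence theorem for absorbing representations [GR, 3.14]. The latter rests on a dilation theorem for operator convex cones and on Kirchberg's separation theorem involving $C^*(\mathbb F_\infty)$ [GR, 2.13, 2.17, 2.18]. Here one explicit representation and one polar decomposition produce the stable subalgebra (Section 5). None of those results is used.

3. **The non-unital case.** They show that pure largeness and residual nuclearity pass to unitisations [GR, 3.9, 4.16, 4.17, 6.9]. Here the single formula (6) suffices, and $X$ plays no role in the reduction.

The remaining ideas are classical, and we give the arguments in full. The use of excision in Lemma 3 and the orthogonality argument in Lemma 2 follow [EK] and [GR], building on work of Kirchberg. Lemma 4 is a form of the gluing argument of Voiculescu, Arveson [Ar] and Kasparov. It replaces the absorption theorem of Dadarlat and Eilers quoted in [GR, 3.4]. Passing from weak to norm approximation by convexity is standard; see [G2, Section 2].

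### Tools

We use basic textbook theory: the theorems of Hahn–Banach, Krein–Milman, Kaplansky and Stinespring, and Choi's bijection $\eta\mapsto[\eta(e_{ij})]$ between c.p. maps $M_n\to C$ and positive elements of $M_n(C)$. Beyond that we quote three standard facts.

* **Excision** [AAP, Proposition 2.2]. Let $\omega$ be a pure state of a C\*-algebra $E$, let $F\subseteq E$ be finite, and let $\varepsilon>0$. There is a positive contraction $e\in E$ with $\omega(e)=1$ and $\|exe-\omega(x)e^2\|<\varepsilon$ for $x\in F$.
* **Quasicentral approximate units** [Ar, Section 1]. If $B$ is $\sigma$-unital, it has an increasing sequential approximate unit of positive contractions that asymptotically commutes with each element of a given countable subset of $M(B)$.
* **Full modules** [MP, Theorem 1.9]. If $B$ is $\sigma$-unital and $G$ is a full, countably generated Hilbert $B$-module, then $G^\infty\cong B^\infty$. Here $G^\infty=G\oplus G\oplus\cdots$.

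From now on $X,A,B,\mathfrak e$ are as in the theorem. As $B$ is stable, we can fix isometries $s_1,s_2,\ldots\in M(B)$ with $\sum s_ns_n^*=1$ strictly. They identify $B^\infty$ with $B$, and $\|bs_n\|\to0$ for every $b\in B$. Inner products are linear in the second variable.

## 2. Residually nuclear maps

For $t\in X$, let $U^t$ be the smallest open set containing $t$, and let $V^t$ be the largest open set not containing $t$. Put
$$I_t=A(V^t),\qquad J_t=B(U^t).$$
Call a map $A\to B$ *elementary* if, for some $t$ and $n$, it has the form
$$A\twoheadrightarrow A/I_t\xrightarrow{\ \psi\ }M_n\xrightarrow{\ \eta\ }J_t\subseteq B$$
with $\psi$ and $\eta$ completely positive. We regard maps on $A/I_t$ as maps on $A$.

**Lemma 1.** *A c.p. map $\varphi:A\to B$ is residually nuclear if and only if it is a limit of finite sums of elementary maps.*

*Proof.* Consider an elementary map associated with $t$, and an open set $U$. If $t\in U$, its range lies in $B(U)$. If $t\notin U$, then $A(U)\subseteq I_t$, so it factors as $A\to A/A(U)\to M_n\to B$. Thus elementary maps are residually nuclear. This property passes to sums and limits.

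Conversely, let $\varphi$ be residually nuclear. Let $z(U)\in B^{**}$ be the central projection with $B(U)^{**}=z(U)B^{**}$. Since $B$ is continuous, $z$ takes unions to suprema and intersections to products. Choose a maximal chain of open sets
$$\emptyset=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_m=X,$$
and put $z_k=z(W_k)-z(W_{k-1})$. Then $\varphi=\sum_kz_k\varphi$.

Fix $k$ and choose $t\in W_k\setminus W_{k-1}$. Maximality of the chain gives
$$W_k=W_{k-1}\cup U^t,\qquad W_{k-1}=W_k\cap V^t.$$
Hence $z_k\le z(U^t)$ and $z_kz(V^t)=0$. Therefore $z_k\varphi$ factors as
$$A\to A/I_t\longrightarrow B/B(V^t)\xrightarrow{\ b\,\mapsto\, z_kb\ }J_t^{**},$$
and the middle map is nuclear by hypothesis. By Choi's bijection and Kaplansky's theorem, every c.p. map $M_n\to J_t^{**}$ is a point-weak\* limit of c.p. maps $M_n\to J_t$. So $z_k\varphi$ lies in the point-weak\* closure of the elementary maps.

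Summing over $k$, we find that $\varphi:A\to B$ lies in the point-weak closure of the set of finite sums of elementary maps. This set is convex. The Hahn–Banach theorem, applied in $B^l$ to the values at any $l$ elements of $A$, shows that $\varphi$ lies in its point-norm closure. ∎

We also record that, for $a\in A$,
$$U_a=\{t:a\notin I_t\},\qquad B_a=B(U_a)=\sum_{t\in U_a}J_t.\tag{3}$$
Indeed, $a\in I_t$ means $U_a\subseteq V^t$, that is, $t\notin U_a$. Equivariance and continuity give $B_a\subseteq B(U_a)=\sum_{t\in U_a}J_t$. For the reverse inclusion, let $t\in U_a$ and choose a state $\rho$ of $A/I_t$ with $\rho(a)\ne0$. The maps $\rho(\cdot)c$ with $c\in(J_t)_+$ are elementary, hence equivariant, so $J_t\subseteq B_a$.

## 3. Pure largeness gives domination

Say that a c.p. map $\varphi:A\to B$ is *dominated* by $\mathfrak e$ if, for every finite $F\subseteq E$ and $\varepsilon>0$, there is $d\in B$ with
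$$\|d^*xd-\varphi(p(x))\|<\varepsilon\qquad(x\in F).\tag{4}$$
The next lemma holds for any extension.

**Lemma 2.**

(i) *In (4) one can also require $\|bd\|<\varepsilon$ for all $b$ in a given finite subset of $B$.*

(ii) *Limits and finite sums of dominated maps are dominated.*

(iii) *If $\varphi$ is dominated, so is $\sum_{i,j=1}^nb_i^*\varphi(a_i^*\cdot a_j)b_j$ for any $a_i\in A$ and $b_i\in B$.*

*Proof.* (i) Add the elements $b^*b$ to $F$ and decrease $\varepsilon$, noting that $p(b^*b)=0$.

(ii) The statement about limits is clear. Let $\varphi_1,\varphi_2$ be dominated, and assume $F=F^*$. Choose $d_1$ satisfying (4) for $\varphi_1$. By (i), choose $d_2$ satisfying (4) for $\varphi_2$ with $\|d_1^*xd_2\|<\varepsilon$ for $x\in F$. Then $d_1+d_2$ works for $\varphi_1+\varphi_2$ within $4\varepsilon$.

(iii) Lift $a_i$ to $x_i\in E$. Use $\sum_ix_idb_i$, where $d$ satisfies (4) sufficiently accurately on $\bigcup_{i,j}x_i^*Fx_j$. ∎

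**Lemma 3.** *If $\mathfrak e$ is $X$-purely large, it dominates every residually nuclear map $A\to B$.*

*Proof.* **Step 1: the maps $\rho(\cdot)c$, where $\rho$ is a state of $A/I_t$ and $c\in(J_t)_+$.** By Krein–Milman and Lemma 2(ii), we may assume that $\rho$ is pure and $\|c\|\le1$. Let $F\subseteq E$ be a finite set of contractions, and let $0<\varepsilon<1$.

Apply excision to the pure state $\omega=\rho\circ p$ to obtain $e$, and put $y=(e-(1-\varepsilon))_+$. Then $\omega(y)\ge\varepsilon$, so $p(y)\notin I_t$. By (3) and pure largeness, $c$ lies in the ideal generated by some stable subalgebra $D\subseteq\overline{yBy}$. Hence there are finitely many $g_i\in D$ and $b_i\in B$ with
$$\Big\|c-\sum_ib_i^*g_i^*g_ib_i\Big\|<\varepsilon.$$
(To see this, approximate $c^{1/2}$ by $z=\sum u_ig_ib_i'$ with $u_i,b_i'\in B$. Then $z^*z$ is at most a multiple of $k=\sum b_i'^*g_i^*g_ib_i'$, so it is a limit of elements $b^*kb$.)

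Choose isometries $v_i\in M(D)$ with orthogonal ranges, and put $d=\sum_i(v_ig_i)b_i$. Then $\|d^*d-c\|<\varepsilon$, so $\|d\|^2\le2$. Since $d\in\overline{yB}$, functional calculus gives $\|d-ed\|\le\varepsilon\|d\|$. For $x\in F$, put $x'=x-\omega(x)1$ in the unitisation. Then
$$\|d^*x'd\|\le\|d^*ex'ed\|+2\|x'\|\,\|d\|\,\|d-ed\|\le2\varepsilon+8\varepsilon.$$
Thus $\|d^*xd-\omega(x)c\|\le11\varepsilon$, as required.

**Step 2: the general case.** By Lemmas 1 and 2(ii), it suffices to treat an elementary map $\eta\circ\psi$. The matrix $[\eta(e_{ij})]$ is positive, so it is a finite sum of matrices $[b_i^*b_j]$ with $b_i\in J_t$.

By Stinespring's theorem, $\psi(a)=[\langle\xi_i,\pi(a)\xi_j\rangle]$ for a nondegenerate representation $\pi$ of $A/I_t$. Suppose first that $\pi$ has a cyclic unit vector $\xi$, with vector state $\rho$. Approximating $\xi_i$ by $\pi(a_i)\xi$ shows that $\psi$ is a limit of maps $[\rho(a_i^*\cdot a_j)]$. In general $\pi$ is a direct sum of cyclic representations, so $\psi$ is a limit of finite sums of such maps.

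Consequently $\eta\circ\psi$ is a limit of finite sums of maps
$$a\mapsto\sum_{i,j}\rho(a_i^*aa_j)\,b_i^*b_j=\lim_c\sum_{i,j}b_i^*\big(\rho(a_i^*aa_j)c\big)b_j,$$
where $c$ runs through an approximate unit of $J_t$. Step 1 and Lemma 2 finish the proof. ∎

## 4. Domination gives absorption

The next lemma uses only that $A$ is separable and that $B$ is $\sigma$-unital and stable.

**Lemma 4.** *Suppose $E$ is unital and $\Phi:A\to M(B)$ is a unital \*-homomorphism. If $\mathfrak e$ dominates $b^*\Phi(\cdot)b$ for every $b\in B$, then $\mathfrak e$ absorbs $\Phi$.*

*Proof.* Put $\Phi_\infty=\sum_ns_n\Phi(\cdot)s_n^*$ and $\Psi=\Phi_\infty\circ p$. By Lemma 2(ii), each map
$$b^*\Phi_\infty(\cdot)b=\sum_n(s_n^*b)^*\Phi(\cdot)(s_n^*b)\qquad(b\in B)$$
is dominated.

**Step 1: an isometry $w$ with $w^*\sigma(\cdot)w\equiv\Psi$.** Let $h\in B$ be a strictly positive contraction. Choose finite self-adjoint sets $1\in F_1\subseteq F_2\subseteq\dots\subseteq E$ whose union $F$ has dense image in $A$. Take an approximate unit $0=e_0\le e_1\le\cdots$ of $B$ that is quasicentral for $\Psi(F)$, and put $f_n=(e_n-e_{n-1})^{1/2}$. After passing to a subsequence of $(e_n)$, we have
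$$\sum_n\|f_nh\|<\infty,\qquad\sum_n\|[f_n,\Psi(x)]\|<\infty\quad(x\in F).$$
For the second condition, approximate the square root uniformly by polynomials.

By Lemma 2(i), choose $d_n\in B$ recursively so that, for $x\in F_n$ and $m<n$, each of
$$\|d_n^*xd_n-f_n\Psi(x)f_n\|,\qquad\|d_m^*xd_n\|,\qquad\|hd_n\|$$
is less than $4^{-n}$. Put $v_N=\sum_{n\le N}d_n$. Expanding gives
$$v_N^*xv_N=\Psi(x)e_N+\sum_{n\le N}R_n(x),\tag{5}$$
where
$$R_n(x)=[f_n,\Psi(x)]f_n+\big(d_n^*xd_n-f_n\Psi(x)f_n\big)+\sum_{m<n}(d_m^*xd_n+d_n^*xd_m)\in B.$$
For $x\in F_n$ we have $\|R_n(x)\|\le\|[f_n,\Psi(x)]\|+(2n-1)4^{-n}$. So $\sum_nR_n(x)$ converges in $B$ for every $x\in F$, and
$$\sum_n\|R_n(1)\|\le\sum_n(2n-1)4^{-n}=5/9.$$

By (5) with $x=1$, the sequence $(v_N)$ is bounded. Both $\sum\|hd_n\|$ and $\sum\|d_nh\|$ are finite, the latter because $\|d_nh\|^2\le\|f_nh\|^2+4^{-n}$. Hence $v_N$ converges strictly to some $v\in M(B)$.

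Taking strict limits in (5) gives $\|v^*v-1\|\le5/9$ and $v^*\sigma(x)v\equiv\Psi(x)$ for $x\in F$. The congruence extends to all $x\in E$, since $F+B$ is dense in $E$. Now $w=v(v^*v)^{-1/2}$ is an isometry with $w\equiv v$.

**Step 2: absorption.** Let $T=\sigma(x)w-w\Psi(x)$. Expanding $T^*T$ and using Step 1 gives $T^*T\equiv0$, because $\Psi$ is a \*-homomorphism. Thus, for all $x\in E$,
$$\sigma(x)w\equiv w\Psi(x),\qquad w^*\sigma(x)\equiv\Psi(x)w^*.$$
The shift $S=\sum_ns_{n+1}s_n^*$ is an isometry that commutes with $\Psi(E)$, and $SS^*=1-s_1s_1^*$. Therefore
$$r_1=1-ww^*+wSw^*,\qquad r_2=ws_1$$
are isometries with $r_1r_1^*+r_2r_2^*=1$. They satisfy $\sigma(x)r_1\equiv r_1\sigma(x)$ and $\sigma(x)r_2\equiv r_2\Phi(p(x))$. This gives (1). ∎

**Proof of the "if" statements.** Part (b) follows at once from Lemmas 3 and 4.

For (a), let $\Phi$ be admissible. Adjoin new units to obtain the extension $\mathfrak e^\dagger:0\to B\to E^\dagger\to A^\dagger\to0$ and the unital \*-homomorphism $\Phi^\dagger:A^\dagger\to M(B)$. It suffices to show that $\mathfrak e^\dagger$ dominates $\varphi=b^*\Phi^\dagger(\cdot)b$ for each $b\in B$. We can then apply Lemma 4 and restrict (1) to $E$.

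Let $\chi$ be the character of $A^\dagger$ with kernel $A$. As $u$ runs through an approximate unit of positive contractions in $A$,
$$\varphi=\lim_u\big(\varphi(u\cdot u)+\chi(\cdot)\,\varphi(1-u^2)\big),\tag{6}$$
as one checks on $A$ and at $1$. By Lemma 2(ii), it is enough to dominate the two summands.

For the first, lift $u$ to a self-adjoint $\tilde u\in E$. Given a finite $F\subseteq E^\dagger$, Lemma 3 provides $d$ satisfying (4) for $\varphi|_A$ on $\tilde uF\tilde u\subseteq E$. Then $\tilde ud$ works for $\varphi(u\cdot u)$ on $F$.

For the second, put $c=\varphi(1-u^2)\in B_+$. Since $\mathfrak e$ absorbs $0$, (2) gives an isometry $r$ with $r^*\sigma(E)r\subseteq B$. The elements $d_n=rs_nc^{1/2}$ satisfy $d_n^*d_n=c$, and $d_n^*xd_n\to0$ for $x\in E$. So $\chi(\cdot)c$ is dominated. ∎

## 5. Absorption gives pure largeness

**Proof of the "only if" statements.** The zero homomorphism is admissible, so in both cases only pure largeness needs proof. We test absorption on an ideal-related version of Kasparov's representation [K].

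**Step 1: the representation.** For each $t$, choose a faithful nondegenerate representation $\pi_t$ of $A/I_t$ on a separable Hilbert space $H_t$, with $H_t=0$ if $I_t=A$. Let $A$ act on the Hilbert $B$-module
$$G=\bigoplus_{t\in X}H_t\otimes J_t\qquad\text{by}\qquad\theta=\bigoplus_{t\in X}\pi_t\otimes1.$$
In case (a), add to $G$ one more summand $B$, on which $A$ acts by zero.

The module $G$ is countably generated because each $J_t$ is $\sigma$-unital. It is also full. This is clear in case (a), and in case (b) it follows from (3):
$$\sum_{H_t\ne0}J_t=B(U_{1_A})=B.$$
We may therefore identify $G^\infty$ with $B$. Its adjointable operators then become $M(B)$, and its compact operators become $B$. Put
$$\Phi=\theta\oplus\theta\oplus\cdots:A\to M(B).$$
In case (b), $\Phi$ is unital.

For a finite sum $\zeta=\sum_i\xi_i\otimes b_i\in H_t\otimes J_t$, the map
$$a\mapsto\langle\zeta,\theta(a)\zeta\rangle=\sum_{i,j}\langle\xi_i,\pi_t(a)\xi_j\rangle\, b_i^*b_j$$
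is elementary. Hence every map $b^*\Phi(\cdot)b=\langle b,\Phi(\cdot)b\rangle$ is a limit of finite sums of elementary maps. By Lemma 1, $\Phi$ is admissible. So $\mathfrak e$ absorbs $\Phi$, and there is an isometry $r$ satisfying (2).

**Step 2: the stable subalgebra.** Fix $x\in E$ and put $a=p(x)$. For $t\in U_a$ we have $a\notin I_t$, so there is a unit vector $\xi_t\in H_t$ with $\pi_t(a^*)\xi_t\ne0$. Let $q$ be the projection of $G$ onto
$$G_0=\bigoplus_{t\in U_a}\mathbb C\xi_t\otimes J_t.$$
Since $X$ is finite, $q\theta(aa^*)q\ge2\delta q$ for some $\delta>0$.

Let $Q_n=0\oplus\dots\oplus0\oplus q\oplus q\oplus\cdots$, with $n$ initial zeros. Then $Q_n\Phi(aa^*)Q_n\ge2\delta Q_n$, and $\|Q_nkQ_n\|\to0$ for every compact operator $k$. By (2), the operator $r^*\sigma(xx^*)r-\Phi(aa^*)$ is compact. So, for $Q=Q_n$ with $n$ large, the element
$$y=\sigma(x)^*rQ\qquad\text{satisfies}\qquad y^*y\ge\delta Q.$$
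Put $w=y(y^*y)^{-1/2}$, taking the inverse in $QM(B)Q$. Then $w^*w=Q$ and $w\in\sigma(x)^*M(B)$. Thus
$$D=wBw^*$$
is a C\*-subalgebra of $\overline{x^*Bx}$. It is isomorphic to $QBQ$ and generates the same ideal.

Finally, $QB\cong G_0^\infty$ as Hilbert modules. Hence $QBQ\cong\mathcal K(G_0)\otimes\mathcal K(\ell^2)$ is stable and $\sigma$-unital. By (3), the ideal it generates is
$$\overline{\operatorname{span}}\,\langle G_0,G_0\rangle=\sum_{t\in U_a}J_t=B_a.$$
So $\mathfrak e$ is $X$-purely large. This completes the proof of the theorem. ∎

**Remark.** Step 2 applies, with $r=1$, to the trivial extension defined by $\Phi$ itself. That extension is therefore $X$-purely large. In case (a) it also absorbs $0$, since $\Phi$ contains infinitely many copies of the zero representation on $B$. By the theorem, it absorbs every admissible homomorphism in case (a), and every unital one in case (b). Thus the existence of an absorbing trivial extension, which is an input to the proof in [GR], follows here from the theorem, with an explicit model.
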